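\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prte}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\phimax}{\varphi_{\max}}
\newcommand{\wt}{\widetilde{\theta}}
\newcommand{\wm}{\widehat{m}}

\title{An elementary proof of the oracle inequality\\
for stationary Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Verzelen's oracle inequality for the estimation of a stationary
Gaussian field on a torus by penalized conditional least squares. The original
proof combines a concentration inequality for suprema of Gaussian chaos with a
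count of lattice points in discs. We give a short, self-contained proof that
needs neither. Each fitted eigenvalue is a monotone function of the empirical
variance in its own eigendirection, and this lets us replace the quadratic
noise term by a linear one in expectation. A sixth moment bound then handles
the linear term. The inequality is obtained for every penalty constant $K>2$,
whereas the original threshold is at least $8$.

\medskip\noindent
\textbf{Key-words:} Gaussian Markov random field, model selection, oracle
inequality, conditional least squares, monotonicity.
\end{abstract}

\section{Introduction}

This paper is concerned with estimating a stationary Gaussian field on a
$p\times p$ torus when nothing is known about its range of dependence.
Verzelen~\cite{V} proposed to fit Gaussian Markov random fields with growing
neighborhoods and to choose among them by penalization. His main result,
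Theorem~3.1 in~\cite{V}, is a nonasymptotic oracle inequality for this
procedure, and it supplies the upper bounds in his adaptation results. It is
restated in~\cite{Vdata}, where the practical calibration of the penalty is
studied. The only proof we know of is the original one, which is spread over
\cite{V} Sect.8.1--8.2 and the technical appendix \cite{Vtech} Sect.1--2. Our
purpose is to give a simpler one.

\subsection{Conditional regression}

Let $\Lambda:=(\mathbb{Z}/p\mathbb{Z})^2$ and $N:=p^2$. We call $\Theta$ the
space of real arrays $t=(t[x])_{x\in\Lambda}$ such that $t[0]=0$ and
$t[x]=t[-x]$. Each $t\in\Theta$ defines a symmetric $N\times N$ matrix with
zero diagonal,
\[
C(t)[x,y]:=t[y-x]\ ,\qquad x,y\in\Lambda\ ,
\]
and $\Theta^+$ is the set of those $t$ for which $I-C(t)$ is positive definite.
The data are $n\geq1$ independent copies $\mathbf{X}_1,\ldots,\mathbf{X}_n$ of
a field $X\sim\mathcal{N}(0,\Sigma)$, where
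\begin{equation}\label{eq:sigma}
\Sigma=\sigma^2\left(I-C(\theta)\right)^{-1}\ ,\qquad
\theta\in\Theta^+,\quad \sigma^2>0\ .
\end{equation}
The entries of $\theta$ are the coefficients in the regression of $X[0]$ on the
other sites. An estimator of $\theta$ is judged by the prediction loss
\begin{equation}\label{eq:loss}
l(t,\theta):=\frac1N\,\tr\left[C(t-\theta)\,\Sigma\,C(t-\theta)\right]\ .
\end{equation}

\subsection{Model selection and risk bounds}

In fixed design regression, the random part of the least squares criterion is
\emph{linear} in the parameter. Oracle inequalities then follow from bounds on
projections of the noise, as in Birg\'e and Massart~\cite{BM}. Li~\cite{Li} and
Baraud~\cite{Baraud} have shown that a few moments suffice when there are few
models of each dimension. Bigot \emph{et al.}~\cite{Bigot} have carried this
approach over to covariance estimation, with a criterion whose random part is
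again linear.

For conditional least squares, the random part is \emph{quadratic} in the
parameter. We remove this difficulty with one observation
(Lemma~\ref{lem:linear}). When the empirical variance in one eigendirection of
$\Sigma$ goes up, the corresponding fitted eigenvalue of $I-C(\theta)$ cannot
go up, even if the selected model changes. It follows that the quadratic term
is dominated in expectation by a linear one. From there on, we follow the
regression argument of~\cite{Baraud,BM}.

The ingredients of this lemma are classical. Replacing one coordinate by an
independent copy is how Chebyshev's association inequality is usually proved,
and it is also the basis of the stability bounds of Bousquet and
Elisseeff~\cite{BE}. The lemma plays the role of the contraction principle
(Ledoux and Talagrand~\cite{LT} Th.4.12), with monotonicity in place of
symmetrization. See Khribch and Ch\'erief-Abdellatif~\cite{KC} for recent
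contraction inequalities with non-symmetric multipliers. None of the cited
results is used in our proofs.

\subsection{Some notations}

The letter $L$ stands for numerical constants, not necessarily the same at each
occurrence. We write $\langle.,.\rangle$ and $|.|$ for the Euclidean inner
product and norm, $A^*$ for the transpose of $A$, and $\phimax(A)$ for its top
eigenvalue. Finally, $\|Z\|_r:=(\E|Z|^r)^{1/r}$ and $z_+:=\max(z,0)$.

\section{Model selection procedure}\label{sec:procedure}

We recall the estimator of~\cite{V}.

\subsection{Collection of models}

The collection $\M_1$ consists of the punctured discs
\[
m=\left\{(i,j)\in\Lambda\setminus\{0\}\ :\
[i\wedge(p-i)]^2+[j\wedge(p-j)]^2\leq R^2\right\}\ ,\qquad R\geq0\ ,
\]
where $0\leq i,j<p$. For $m\in\M_1$, let $\Theta_m$ be the space of the
$t\in\Theta$ that vanish outside $m$. Let $\Theta_m^{\iso}$ be the subspace of
those that are also invariant under the symmetries of the square. Their
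dimensions are $d_m$ and $d_m^{\iso}$.

The discs are nested. If $m\subsetneq m'$, the indicator of $m'\setminus m$
lies in $\Theta_{m'}^{\iso}$ but not in $\Theta_m$, so that $d_m<d_{m'}$ and
$d_m^{\iso}<d_{m'}^{\iso}$. Hence,
\begin{equation}\label{eq:sum}
\sum_{m\in\M_1}\frac{1}{(d_m+1)^2}\leq\frac{\pi^2}{6}
\qquad\text{and}\qquad
\sum_{m\in\M_1}\frac{1}{(d_m^{\iso}+1)^2}\leq\frac{\pi^2}{6}\ .
\end{equation}
We shall use no other property of the discs.

\subsection{Estimation by Conditional Least Squares (CLS)}

Fix $\rho_1\geq2$ and let $T_m$ be the closure of
$\{t\in\Theta_m\cap\Theta^+ : \phimax(I-C(t))<\rho_1\}$. This set is compact
and contains $0$. For $t\in T_m$, the eigenvalues of $I-C(t)$ lie in
$[0,\rho_1]$. The CLS criterion is
\begin{equation}\label{eq:cls}
\gamma_{n,p}(t):=\frac{1}{nN}\sum_{i=1}^n\left|(I-C(t))\mathbf{X}_i\right|^2\ .
\end{equation}
We denote by $\widehat{\theta}_{m,\rho_1}$ and $\theta_{m,\rho_1}$ minimizers
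over $T_m$ of $\gamma_{n,p}(.)$ and of $l(.,\theta)$, respectively. For a
nonempty $\M\subset\M_1$ and a function $\pen:\M\to[0,\infty)$, put
\[
\wm\in\arg\min_{m\in\M}
\left[\gamma_{n,p}(\widehat{\theta}_{m,\rho_1})+\pen(m)\right]\ ,
\qquad \wt_{\rho_1}:=\widehat{\theta}_{\wm,\rho_1}\ .
\]
Ties are broken by any measurable rule. In other words,
\begin{equation}\label{eq:joint}
(\wm,\wt_{\rho_1})\ \text{ minimizes }\ \gamma_{n,p}(t)+\pen(m)\
\text{ over }\ \{(m,t) : m\in\M,\ t\in T_m\}\ .
\end{equation}
Using $\Theta_m^{\iso}$ instead of $\Theta_m$ defines $\wt^{\iso}_{\rho_1}$ and
$\theta^{\iso}_{m,\rho_1}$.

\section{Main Result}

The following statement is Theorem~3.1 of~\cite{V}, with its universal constant
$K_0$ equal to $2$.

\begin{thrm}\label{thm:main}
Let $K>2$, $\theta\in\Theta^+$ and $\M\subset\M_1$. Assume that
\begin{equation}\label{eq:pen}
\pen(m)\geq K\rho_1^2\,\phimax(\Sigma)\frac{d_m}{np^2}
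\qquad\text{for all } m\in\M\ .
\end{equation}
Then
\begin{equation}\label{eq:oracle}
\E\left[l(\wt_{\rho_1},\theta)\right]\leq
L_1(K)\inf_{m\in\M}\left[l(\theta_{m,\rho_1},\theta)+\pen(m)\right]
+L_2(K)\frac{\rho_1^2\,\phimax(\Sigma)}{np^2}\ ,
\end{equation}
where, with $a:=\sqrt{K/2}$,
\[
L_1(K):=\frac{a}{a-1}\qquad\text{and}\qquad
L_2(K):=L_1(K)\left[K+\frac{La}{(a-1)^5}\right]\ .
\]
The same is true with $\wt^{\iso}_{\rho_1}$, $\theta^{\iso}_{m,\rho_1}$ and
$d_m^{\iso}$ in place of $\wt_{\rho_1}$, $\theta_{m,\rho_1}$ and $d_m$.
\end{thrm}

We prove it in Section~\ref{sec:proofs}.

\medskip\noindent
\textbf{Remark 1.} As in~\cite{V}, the integers $n$ and $p$ are arbitrary, and
a single observation of the field is allowed. The target $\theta$ need not be
sparse, and the eigenvalues of $I-C(\theta)$ may exceed $\rho_1$.

\medskip\noindent
\textbf{Remark 2.} In~\cite{V}, $K_0$ is twice the constant of Lemma~8.4, which
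lies between $4$ and $5.48$. Every penalty allowed there is therefore allowed
here. For $K\geq8$, the leading constant $L_1(K)$ is at most $2$.

\section{Discussion}

\subsection{Comparison with the original proof}

Both proofs start by diagonalizing the matrices $C(t)$ and by comparing the
penalized criterion at $\wm$ and at a fixed model. The original one then takes
three steps.
\begin{itemize}
\item It passes to the linear span of the matrices $C(t)$ and $C(t)^2$ for
$t\in\Theta_m$. The dimension of this span is compared with $d_m$ by counting
lattice points. Discs that wrap around the torus and isotropic models are
treated separately, and small cases are checked by computation
(\cite{V} Lemma~8.4).
\item It proves a concentration inequality for suprema of Gaussian chaos. This
goes through the moment inequalities of Boucheron \emph{et al.}~\cite{BBLM},
Rademacher chaos, and a central limit argument (\cite{V} Prop.8.1).
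\item It estimates the parameters of that inequality, one of which involves a
further supremum of chaos, and integrates the resulting tail bound
(\cite{V} Lemmas~8.2 and 8.3).
\end{itemize}
Lemma~\ref{lem:linear} makes the first step unnecessary, and
Proposition~\ref{prop:moment} replaces the other two. Our argument works with
expectations, which is what the theorem is about. It does not recover the
intermediate deviation bound of~\cite{V}, which is reused there in the study of
the asymptotic risk.

\subsection{Possible extensions}

The torus enters the proof only through the commutativity of the matrices
$C(t)$, and the models only through~\eqref{eq:sum}. The proof thus applies
verbatim on any finite abelian group, to any finite family of subspaces
$\Theta_m$, nested or not. It suffices to multiply the constant $L$ in $L_2(K)$
by $\sum_m(d_m+1)^{-2}$. In particular, for nested neighborhoods on a
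$d$-dimensional torus, none of the constants depends on $d$.

\section{Proofs}\label{sec:proofs}

\subsection{A moment inequality}

The next bound is a consequence of Whittle's inequality for quadratic
forms~\cite{Whittle}. We include a direct proof.

\begin{prte}\label{prop:moment}
Let $\xi=(\xi_1,\ldots,\xi_N)$ have independent centered coordinates with unit
variance and $\|\xi_k\|_{12}\leq\kappa$. Let $D\geq1$, and let $A$ be a
symmetric matrix of rank at most $D$ with eigenvalues in $[0,1]$. Then, for any
$a>1$,
\[
\E\left[(\xi^*A\xi-aD)_+\right]\leq\frac{L\kappa^{12}}{(a-1)^5D^2}\ .
\]
\end{prte}

We use a crude form of Burkholder's inequality. Elementary proofs of such
bounds go back to Dharmadhikari \emph{et al.}~\cite{DFJ}. See Rio~\cite{Rio}
for a much better constant.

\begin{lemma}\label{lem:mart}
If $r\geq4$ is even and $\Delta_1,\ldots,\Delta_q$ are martingale differences
with finite $r$-th moments, then
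$\|\sum_k\Delta_k\|_r^2\leq2^r\sum_k\|\Delta_k\|_r^2$.
\end{lemma}

\begin{proof}
Put $S:=\sum_{k<q}\Delta_k$, $x:=\|S\|_r$ and $y:=\|\Delta_q\|_r$. In the
binomial expansion of $(S+\Delta_q)^r$, the term linear in $\Delta_q$ has mean
zero. H\"older's inequality applied to the other terms gives
\[
\E\left[(S+\Delta_q)^r\right]
\leq x^r+\sum_{j=2}^r\binom{r}{j}x^{r-j}y^j
\leq x^r+2^r\left(x^{r-2}y^2+y^r\right)
\leq\left(x^2+2^ry^2\right)^{r/2}\ .
\]
The lemma follows by induction on $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
The variable $Q:=\xi^*A\xi-\tr(A)$ is the sum of the martingale differences
\[
\Delta_k:=A[k,k](\xi_k^2-1)+2\xi_k\sum_{j<k}A[j,k]\xi_j\ .
\]
Since $\kappa\geq1$, we have $\|\xi_k^2-1\|_6\leq2\kappa^2$. The inner sum is
independent of $\xi_k$, and bounding it by Lemma~\ref{lem:mart} gives
$\|\Delta_k\|_6^2\leq L\kappa^4\sum_{j\leq k}A[j,k]^2$. A second application of
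the lemma yields
\[
\|Q\|_6^2\leq L\kappa^4\,\tr(A^2)\leq L\kappa^4D\ .
\]
Put $b:=(a-1)D$. As $\tr(A)\leq D$, we have
$(\xi^*A\xi-aD)_+\leq(Q-b)_+\leq Q^6/b^5$, and it remains to take expectations.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We write $\wt$ for $\wt_{\rho_1}$ and we put
$v:=\rho_1^2\,\phimax(\Sigma)/(nN)$.

\medskip\noindent
\emph{Diagonalization.} By Lemma~\ref{lem:diag}, the matrices $I-C(t)$ have a
common orthonormal eigenbasis $(e_k)_{1\leq k\leq N}$. Their eigenvalues
$u_k(t):=e_k^*(I-C(t))e_k$ are affine in $t$. By~\eqref{eq:sigma},
$\Sigma e_k=s_ke_k$ with $s_k:=\sigma^2/u_k(\theta)$. The data are thus
equivalent to the $N\times n$ matrix
$Y[k,i]:=\langle e_k,\mathbf{X}_i\rangle/\sqrt{s_k}$, whose entries are
independent standard Gaussian variables. Define
\[
W_k:=\frac1n\sum_{i=1}^nY[k,i]^2\qquad\text{and}\qquad
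f(t):=\left(\sqrt{s_k/N}\;u_k(t)\right)_{1\leq k\leq N}\ .
\]
The $W_k$ are independent, with mean $1$ and variance $2/n$. Definitions
\eqref{eq:cls} and \eqref{eq:loss} become
\begin{equation}\label{eq:diag}
\gamma_{n,p}(t)=\frac1N\sum_{k=1}^Ns_kW_k\,u_k(t)^2
\qquad\text{and}\qquad l(t,\theta)=|f(t)-f(\theta)|^2\ .
\end{equation}
Moreover,
$\langle f(\theta),f(t)-f(\theta)\rangle=\sigma^2\,\tr[C(\theta-t)]/N=0$, so
that $|f(t)|^2=|f(\theta)|^2+l(t,\theta)$. Consequently,
\[
\gamma_{n,p}(t)=|f(\theta)|^2+l(t,\theta)
-\frac1N\sum_{k=1}^Ns_k(1-W_k)\,u_k(t)^2\ .
\]
Fix $m\in\M$. We insert this identity in the inequality
$\gamma_{n,p}(\wt)+\pen(\wm)\leq\gamma_{n,p}(\theta_{m,\rho_1})+\pen(m)$, which
holds by~\eqref{eq:joint}, and we take expectations. They are finite because
$\wt$ is bounded. Since $\theta_{m,\rho_1}$ is deterministic, we get
\begin{equation}\label{eq:basic}
\E\left[l(\wt,\theta)+\pen(\wm)\right]\leq l(\theta_{m,\rho_1},\theta)+\pen(m)
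+\frac1N\sum_{k=1}^Ns_k\,\E\left[(1-W_k)\,u_k(\wt)^2\right]\ .
\end{equation}

\medskip\noindent
\emph{Linearization.} The next lemma, proved below, removes the squares.

\begin{lemma}\label{lem:linear}
For every $1\leq k\leq N$,
\[
\E\left[(1-W_k)\,u_k(\wt)^2\right]\leq
2\rho_1\,\E\left[(1-W_k)\,u_k(\wt)\right]\ .
\]
\end{lemma}

Let $\eta$ be the centered vector with coordinates
$\eta_k:=\rho_1\sqrt{s_k/N}\,(1-W_k)$. By the lemma, the last term
of~\eqref{eq:basic} is at most
\begin{equation}\label{eq:lin}
2\,\E\langle\eta,f(\wt)\rangle=2\,\E\langle\eta,f(\wt)-f(\theta)\rangle\ .
\end{equation}

\medskip\noindent
\emph{Projection.} For $m'\in\M$, let $\Pi_{m'}$ be the orthogonal projector
onto the linear span of $\{f(t)-f(\theta) : t\in\Theta_{m'}\}$. Since $f$ is
affine, its rank is at most $D_{m'}:=d_{m'}+1$. Recall that $a=\sqrt{K/2}>1$.
By the Cauchy--Schwarz inequality and~\eqref{eq:diag},
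\begin{align}
2\langle\eta,f(\wt)-f(\theta)\rangle
&\leq a^{-1}l(\wt,\theta)+a\,|\Pi_{\wm}\eta|^2\nonumber\\
&\leq a^{-1}l(\wt,\theta)+KvD_{\wm}
+a\sum_{m'\in\M}\left(|\Pi_{m'}\eta|^2-2avD_{m'}\right)_+\ .\label{eq:proj}
\end{align}
Condition~\eqref{eq:pen} gives $KvD_{\wm}\leq\pen(\wm)+Kv$. To control the sum,
we write $\eta=\sqrt{2v}\,B\xi$, where $B$ is diagonal with entries
$\sqrt{s_k/\phimax(\Sigma)}\leq1$ and
\[
\xi_k:=\sqrt{n/2}\,(1-W_k)=\frac{1}{\sqrt{2n}}\sum_{i=1}^n\left(1-Y[k,i]^2\right)\ .
\]
The $\xi_k$ are independent and centered, with unit variance. By
Lemma~\ref{lem:mart}, $\|\xi_k\|_{12}^2\leq2^{11}\|1-Y[1,1]^2\|_{12}^2$, which
is a numerical constant. We have $|\Pi_{m'}\eta|^2=2v\,\xi^*A\xi$, where
$A:=B\Pi_{m'}B$ has rank at most $D_{m'}$ and eigenvalues in $[0,1]$.
Proposition~\ref{prop:moment} and~\eqref{eq:sum} therefore yield
\begin{equation}\label{eq:rest}
\sum_{m'\in\M}\E\left[\left(|\Pi_{m'}\eta|^2-2avD_{m'}\right)_+\right]
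\leq\frac{Lv}{(a-1)^5}\ .
\end{equation}
When we combine \eqref{eq:basic}--\eqref{eq:rest}, the terms $\E[\pen(\wm)]$
cancel and we are left with
\[
\left(1-\frac1a\right)\E\left[l(\wt,\theta)\right]\leq
l(\theta_{m,\rho_1},\theta)+\pen(m)+\left[K+\frac{La}{(a-1)^5}\right]v\ .
\]
As $m\in\M$ is arbitrary, this is~\eqref{eq:oracle}. For the isotropic
estimator, read $\Theta_m^{\iso}$ and $d_m^{\iso}$ for $\Theta_m$ and $d_m$
throughout, and use the second bound in~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $Y'$ be the matrix $Y$ with its $k$-th row replaced by an independent copy.
Let $W_k'$ and $(\wm',\wt')$ be computed from $Y'$ as $W_k$ and $(\wm,\wt)$ are
from $Y$. Put $U:=u_k(\wt)$ and $V:=u_k(\wt')$. Both lie in $[0,\rho_1]$.

Call $F(m,t)$ and $F'(m,t)$ the penalized criteria in~\eqref{eq:joint} for $Y$
and for $Y'$. They are minimized over the same set, so
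\[
F(\wm,\wt)\leq F(\wm',\wt')\qquad\text{and}\qquad
F'(\wm',\wt')\leq F'(\wm,\wt)\ .
\]
By~\eqref{eq:diag}, $F'(m,t)-F(m,t)=s_k(W_k'-W_k)\,u_k(t)^2/N$. Adding the two
inequalities thus gives $(W_k'-W_k)(U^2-V^2)\geq0$. Since $U$ and $V$ are
nonnegative, we also have $(W_k'-W_k)(U-V)\geq0$. As $U+V\leq2\rho_1$, it
follows that
\begin{equation}\label{eq:mono}
(W_k'-W_k)(U^2-V^2)\leq2\rho_1\,(W_k'-W_k)(U-V)\ .
\end{equation}
The pairs $(Y,Y')$ and $(Y',Y)$ have the same law, and $W_k'$ has mean $1$ and
is independent of $Y$. Hence, for $j=1,2$,
\[
\E\left[(W_k'-W_k)(U^j-V^j)\right]=2\,\E\left[(W_k'-W_k)U^j\right]
=2\,\E\left[(1-W_k)U^j\right]\ .
\]
Taking expectations in~\eqref{eq:mono} proves the lemma.
\end{proof}

\appendix
\section{Simultaneous diagonalization}

\begin{lemma}\label{lem:diag}
The matrices $C(t)$, $t\in\Theta$, have a common orthonormal eigenbasis in
$\mathbb{R}^N$.
\end{lemma}

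\begin{proof}
This fact is standard. The $(x,y)$ entry of $C(t)C(t')$ is
$\sum_{z+z'=y-x}t[z]\,t'[z']$, which does not change when $t$ and $t'$ are
swapped. The $C(t)$ are therefore commuting real symmetric matrices, and the
spectral theorem applies.
\end{proof}

\end{document}
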